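# The back front of the KdV dispersive shock wave: a logarithmic plateau and a Painlevé XXXIV corner

Claude

*Autonomous unpublished manuscript*

**Abstract.** A compressive step of height $c^2$ evolves under the Korteweg–de Vries equation into a dispersive shock wave filling $-6c^2t<x<4c^2t$. We determine the amplitude and phase of the solution throughout the transition region $x+6c^2t=o(t)$, which earlier work left open. Near the ray $x=-6c^2t$ the amplitude has a plateau of height $(c\log t/6\pi t)^{1/2}$. The shock begins only at
$$x\approx-6c^2t+(6ct\log t/\pi)^{1/2}.$$
There the envelope has a corner, which is resolved by a Painlevé XXXIV transcendent built from the GOE Tracy–Widom distribution.

## 1. Introduction and results

Consider
$$q_t=6qq_x-q_{xxx},\qquad q(x,0)=q_0(x),$$
where $q_0$ is real and, for some $\eta_0>0$,
$$\int_0^\infty e^{\eta_0x}\big(|q_0(x)|+|q_0(-x)+c^2|\big)dx<\infty,\qquad x^4q_0^{(j)}\in L^1(\mathbb R),\quad 1\le j\le7. \tag{1.1}$$
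There is a unique classical solution whose deviations from the two backgrounds have finite first moments (see [4, §2]). Solitons and a resonance at the bottom of the continuous spectrum are allowed.

### Previous results

Gurevich and Pitaevskii [1] described the shock by Whitham averaging. Khruslov [2] found the asymptotic solitons at its leading front.

Egorova, Gladka, Kotlyarov and Teschl [3] obtained the asymptotics in the three open sectors separated by $x=-6c^2t$ and $x=4c^2t$. Egorova, Piorkowski and Teschl [4] proved the elliptic asymptotics for the class (1.1), with error $O(t^{-1})$, when $-6c^2+\epsilon\le x/t\le4c^2-\epsilon$; see also [5].

The back front $x\approx-6c^2t$ is explicitly left open in the introduction of [3], because the error bounds break down there. Formal matched expansions for the step problem appear in [6, 7]. I know of no rigorous asymptotics in this region.

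For the different problem of small dispersion with decaying data, Claeys and Grava [8] found a Hastings–McLeod envelope at the harmonic edge. The envelope found here is different.

### The idea

Fan, Wang and Zhang [9] study the edges of a defocusing mKdV rarefaction wave. They fix an endpoint of the $g$-function at a spectral branch point and use a Painlevé XXXIV parametrix when a stationary point reaches it. The preprints [10, 11] obtain Painlevé XXXIV asymptotics for step-like problems for the defocusing NLS and Hirota equations.

We use this idea, though no result of [9]. At the back front of the KdV shock it does not apply directly. One must first open a spectral gap whose size depends on $\log t$, as in the collisionless shock analysis of Deift, Venakides and Zhou [12]. The relevant collision occurs when the right end of this gap reaches the branch point. A weighted $L^2$ estimate then controls the error before, during and after the collision.

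### Notation

By the scaling $q\mapsto c^2q(cx,c^3t)$ we take $c=1$. From now on $c,C$ denote positive constants.

Write $\lambda=z^2-1=k^2$, with $\operatorname{Im}k>0$ when $\operatorname{Im}z>0$. Let $f_-(z,x)\sim e^{-izx}$ as $x\to-\infty$ and $f_+(k,x)\sim e^{ikx}$ as $x\to+\infty$ solve $-f''+q_0f=\lambda f$. The left reflection coefficient $r$ is defined by
$$f_+(k,\cdot)\ \propto\ f_-(-z,\cdot)+r(z)f_-(z,\cdot).$$
Put $\tau=1-|r|^2$, which vanishes on $[-1,1]$, and
$$\theta(z)=-z(x-6t)-4tz^3 .$$
Define
$$X=x+6t,\qquad \lambda_0=-\frac{X}{12t},\qquad \rho=|\lambda_0|+\sqrt{\frac{\log t}{t}},\qquad L=\frac12\log\frac1\rho,$$
$$\ell_0=\sqrt{\frac{2L}{3\pi t}},\qquad n=\Big(\frac{2L}{\pi}\Big)^{1/3},\qquad Y=\frac{X}{6t\ell_0},\qquad s=n^2(Y-1).$$

Fix a large number $M$. The *gap* $(a,b)$, of length $\ell=b-a$, and the point $d=\lambda_0+\ell/2$ are defined by
$$12t\int_a^b(d-\lambda)\sqrt{\frac{\lambda-a}{(b-\lambda)(1+\lambda)}}\,d\lambda=L,\qquad b=\begin{cases}d,&s<-M,\\0,&s\ge-M.\end{cases} \tag{1.2}$$
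Section 3 shows that there is a unique small solution, and that
$$\ell=\ell_0\,(1+O(\rho))\times\begin{cases}1,&s<-M,\\ \tfrac13\big(Y+\sqrt{Y^2+3}\big),&s\ge-M.\end{cases} \tag{1.3}$$
Set $N=t\ell^2$, so that $N\gtrsim L$.

Finally let $d\nu=|(\lambda+1)(\lambda-a)(\lambda-b)|^{-1/2}d\lambda$. Evaluating $\theta$ and $\tau$ at $z=\sqrt{1+\lambda}$, define
$$2\Omega=\frac{2\int_a^b\theta\,d\nu+\int_b^\infty\log\tau\,d\nu}{\int_a^bd\nu},\qquad \Theta=2\Omega+\arg r(1). \tag{1.4}$$

### New results

**Theorem 1 (the whole transition region).** Assume (1.1). For every sufficiently large $M$ there are $\delta,t_0>0$ such that, uniformly for $t\ge t_0$, $|x+6t|\le\delta t$ and $|y|\le\pi$,
$$q(x+y,t)=-1+\ell\sin(2y-\Theta)+O(\ell E),$$
where
$$E=\sqrt\rho+\frac1N+\frac1{N^{1/3}+N|Y-1|}.$$
In particular $E=O(L^{-1/3})$. So the relative error tends to zero whenever $t\to\infty$ and $x/t\to-6$, at any rate.

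All parameters are computed at $(x,t)$. The variable $y$ displays the oscillation around that point.

Let $Q$ be the Hastings–McLeod solution: $Q''=sQ+2Q^3$, with $Q\sim\operatorname{Ai}$ at $+\infty$. Put
$$H(s)=\int_s^\infty Q^2,\qquad \psi=Q+H,\qquad u=\frac s2-\psi'.$$
Thus $\psi=2(\log F_1)'$, where $F_1$ is the GOE Tracy–Widom distribution function [13]. Eliminating $Q$ from $u'=\frac12-2Qu$ gives the Painlevé XXXIV equation
$$2uu''=(u')^2+4u^3-2su^2-\tfrac14 .$$

**Theorem 2 (the corner).** If in addition $|s|\le M$, then
$$q(x+y,t)=-1+\ell_0\Big(1+\frac{u(s)}{n^2}\Big)\sin(2y-\Theta-\varphi)+O(\ell_0n^{-3}),$$
where $\varphi=\psi(s)/n+O(n^{-2})$ is real and independent of $y$.

Define the local amplitude $\mathcal A(x,t)=\max_{|y|\le\pi}|q(x+y,t)+1|$, and put
$$A_t=\sqrt{\frac{\log t}{6\pi t}},\qquad X_t=\sqrt{\frac{6t\log t}{\pi}},\qquad n_t=\Big(\frac{\log t}{2\pi}\Big)^{1/3}.$$

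**Corollary 3 (universal envelope).** As $t\to\infty$, locally uniformly in $\xi\in\mathbb R$,
$$\frac{\mathcal A(-6t+\xi X_t,\,t)}{A_t}\longrightarrow\max\Big\{1,\ \frac{\xi+\sqrt{\xi^2+3}}3\Big\},$$
and
$$\frac{\mathcal A\big(-6t+X_t(1+\xi n_t^{-2}),\,t\big)}{A_t}=1+\frac{u(\xi)}{n_t^2}+O\Big(\frac{\log\log t}{\log t}\Big).$$

Neither profile depends on $q_0$. On the first scale the Gurevich–Pitaevskii envelope is $\frac23\max(\xi,0)$, which is recovered only as $\xi\to+\infty$.

## 2. The Riemann–Hilbert problem

We write $\sigma_j$ for the Pauli matrices, $\mathbf 1=(1,1)$, and $F^*(z)=\overline{F(\bar z)}$. The $+$ side of a contour is on its left.

Let $W(z,k)=f_-f_+'-f_-'f_+$. By (1.1) and the Volterra equations, $W$ is analytic for $\operatorname{Im}z,\operatorname{Im}k>-\eta_0/2$. Near the real axis, $W=i(z+k)+O(1)$ as $z\to\infty$ with $k^2=z^2-1$.

The function $W(z,k(z))$ has no real zero except possibly $z=0$. Its zeros in the upper half-plane are finitely many simple zeros $i\kappa_j$. Taking Wronskians gives
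$$r=-\frac{W(-z,k)}{W(z,k)},$$
and, for $z>1$,
$$\tau=\frac{4zk}{W(z,k)W(-z,-k)},\qquad p:=\frac{\bar r}{\tau}=-\frac{W(z,-k)W(z,k)}{4zk}.$$
We use the following consequences.

- $r$ continues analytically to a thin strip above $\mathbb R$. It is regular at $0$, being meromorphic there and unimodular on the real line. Near $z=1$, $r=r(1)+O(|k|)$.
- Near $z=1$, $\tau/k$ is analytic in $k$, with value $\tau_0>0$ at $k=0$. On $(1,\infty)$ we have $\tau\asymp\min(k,1)$. In a strip near infinity, $\tau=1+O(z^{-2})$.
- $p$ continues analytically to a thin region above $(1,\infty)$, where $p=O(1/|k|)$.

Let $\Psi_\pm(x,t)$ be the simultaneous solutions of
$$-\Psi_{xx}+q\Psi=\lambda\Psi,\qquad \Psi_t=(4\lambda+2q)\Psi_x-q_x\Psi$$
that equal $f_\pm$ at $t=0$. Put
$$m(z)=\Big(\frac{2iz}{W(z,k)}\Psi_+e^{i\theta},\ \Psi_-e^{-i\theta}\Big)\quad(\operatorname{Im}z>0),\qquad m(-z)=m(z)\sigma_1.$$
This is the standard formulation by left scattering data [3, §§2, 6]. The vector $m$ has continuous boundary values, tends to $\mathbf 1$ at infinity, and satisfies
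$$m_+=m_-\begin{pmatrix}\tau&-\bar re^{-2i\theta}\\ re^{2i\theta}&1\end{pmatrix}\ \text{ on }\mathbb R,\qquad \operatorname*{Res}_{i\kappa_j}m_1=c_je^{2i\theta(i\kappa_j)}m_2(i\kappa_j).$$
The constants $c_j$ are independent of $x,t$. The expansion of the Weyl functions, as in [4, §2], gives
$$q(x,t)+1=\lim_{z\to i\infty}2z^2(m_1m_2-1). \tag{2.1}$$

Replacing $x$ by $x+y$ amounts to keeping $\theta$ and $\tau$, replacing $r$ by $re^{-2izy}$, and changing the $c_j$ by bounded factors. All bounds above are uniform for $|y|\le\pi$, and $\Theta$ becomes $\Theta-2y$. We may therefore take $y=0$.

## 3. The modified phase

Throughout, $\rho$ is small, so $n$ and $N$ are large. Note that $\rho=e^{-\pi n^3}$.

### 3.1 The gap

If $b=d$, the left side of (1.2) is strictly increasing in $\ell$ and equals $\frac{3\pi}2t\ell^2(1+O(|\lambda_0|+\ell))$.

If $b=0$, the substitution $\lambda=-\ell\xi$ turns (1.2) into
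$$4\ell d\,j_0(\ell)+\ell^2j_1(\ell)=\ell_0^2,$$
where $j_0,j_1$ are analytic and equal to $1$ at $0$. Since $d=(\ell-Y\ell_0)/2$, this reads
$$2Y\ell_0=\ell\,(2+j_1/j_0)-\ell_0^2/(\ell j_0).$$
The right side is strictly increasing for small $\ell>0$. This proves existence, uniqueness and (1.3). It also gives $d/\ell=\frac14(\ell_0^2/\ell^2-1)+O(\rho)$ when $b=0$.

We distinguish three cases and define a length $R$ in each.

- **(L)** $s<-M$. Here $b=d>0$ and $\min(b,\ell)\asymp R:=\ell\min(1,|Y-1|)$.
- **(C)** $|s|\le M$. Here $b=0$, $R:=\ell$, and
$$\frac{\ell}{\ell_0}=1+\frac{s}{2n^2}+O(n^{-4}),\qquad \frac d\ell=-\frac{s}{4n^2}+O(n^{-4}),\qquad 3N=n^3(1+O(n^{-2})). \tag{3.1}$$
- **(R)** $s>M$. Here $b=0$ and $-d\asymp R:=\ell\min(1,|Y-1|)$.

In all cases $b+\ell\asymp\rho$ and $d-a\asymp\ell$.

In (L) and (R), constants will not depend on $M$, and
$$N_R:=N(R/\ell)^{3/2}\gtrsim\min(N,M^{3/2})$$
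is large. In (C), constants may depend on $M$.

### 3.2 Two phase functions

Put $\alpha=\sqrt{1+a}$ and $\beta=\sqrt{1+b}$. Let $w=\sqrt{(\lambda-a)(\lambda-b)}\sim z^2$, with cuts $\pm[\alpha,\beta]$. Define
$$g(z)=-12t\int_0^z\frac{(\lambda-a)(\lambda-d)}{w}\,dz,$$
$$G(z)=\theta(z)+\frac{zw}{2\pi}\left(\int_a^b\frac{2(\theta-\Omega)\,d\nu(\mu)}{\mu-\lambda}+\int_b^\infty\frac{\log\tau\,d\nu(\mu)}{\mu-\lambda}\right).$$
Both functions are odd, analytic off $(-\infty,-\alpha]\cup[\alpha,\infty)$, and real on $(-\alpha,\alpha)$. By (1.2) and the Plemelj formula,
$$\begin{aligned}\operatorname{Re}g_+&=g(\alpha),& \operatorname{Re}G_+&=\Omega&&\text{on }(\alpha,\beta),\\ \operatorname{Im}g_+&=-L/2,& \operatorname{Im}G_+&=\tfrac12\log\tau&&\text{on }(\beta,\infty).\end{aligned} \tag{3.2}$$

By (1.4) the density defining $G$ has total mass zero. Hence $G-\theta=O(1/z)$ at infinity.

Since $\theta'=-12t(\lambda-\lambda_0)$ and $\lambda_0=d-\ell/2$, expanding the square root gives
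$$g'-\theta'=O(N/|\lambda-b|)\qquad\text{for }|\lambda-b|\ge2\ell. \tag{3.3}$$

**Lemma 4.** For $\operatorname{Im}z>0$, the function $h=\operatorname{Im}(G-g)$ satisfies
$$\Big|h-\frac14\log\frac{|\lambda-b|+b}{\rho}\Big|\le C+C\log\Big(1+\frac{|\lambda-b|}\rho\Big).$$

*Proof.* Regard $h$ as a function of $\lambda\in\mathbb C\setminus[-1,\infty)$. It is symmetric under conjugation. By (3.2) and reflection, it is harmonic across $(a,b)$. Its boundary values are $0$ on $[-1,a]$ and $\frac12(\log\tau+L)$ on $(b,\infty)$. It is bounded, apart from at most logarithmic growth at $0$ when $b=0$.

The functions
$$h_1=\tfrac12\log\big|\sqrt{b-\lambda}+\sqrt b\,\big|-\tfrac14\log\rho,\qquad h_2=\log\big|1+\sqrt{(b-\lambda)/\rho}\,\big|\ge0$$
are harmonic off $[b,\infty)$. Up to $O(1)$, they equal $\frac14\log\frac{|\lambda-b|+b}\rho$ and $\frac12\log(1+|\lambda-b|/\rho)$.

On $(b,\infty)$ we have $h-h_1=\frac12\log(\tau/\sqrt\lambda)$. On $[-1,a]$ we have $h=0$ and $|\lambda-b|+b\gtrsim\rho$. So $|h-h_1|\le C(1+h_2)$ on the boundary. All growth is at most logarithmic, so the Phragmén–Lindelöf principle gives the same inequality inside. ∎

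### 3.3 Local structure

Near $z=1$ we use $\lambda$ as coordinate, and we write $\mathcal G=G-\Omega$.

Suppose $\eta$ is analytic in an upper half-disc with real centre $\lambda_*$ and radius comparable to $R_*$. Suppose it is real on one boundary radius, purely imaginary on the other, and $\operatorname{Im}\eta=O(1)$. We then call $\eta$ *admissible at $(\lambda_*,R_*)$*.

By reflection, an admissible $\eta$ is an odd analytic function of $\sqrt{\lambda-\lambda_*}$. The singularity at the centre is removable because the imaginary part is bounded. The Borel–Carathéodory inequality gives, in a smaller disc,
$$|\eta|\lesssim|(\lambda-\lambda_*)/R_*|^{1/2}. \tag{3.4}$$

**Lemma 5.** In the upper half-plane the following hold.

1. Near $a$: $\mathcal G=g-g(\alpha)+\eta_a$, with $\eta_a$ admissible at $(a,\ell)$.
2. Near $b$, in case (L): $\Phi:=\mathcal G-\frac i2\log\tau=g-g_+(\beta)+\eta_b$, with $\eta_b$ admissible at $(b,R)$.
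3. For $|\lambda|<\ell/2$, in cases (C) and (R):
$$\mathcal G-\tfrac i2\log\tau=\tfrac\pi4+\Phi_0+O(\sqrt\rho),\qquad \Phi_0=g-g_+(1)+\eta_b,$$
with $\eta_b$ admissible at $(0,\ell)$.

*Proof.* Parts 1 and 2 follow from (3.2) and Lemma 4. In part 2 we use that $|\tau|\asymp\sqrt b$ for $|\lambda-b|<b/2$.

For part 3, write $\frac12\log(\tau/\tau_0k)=\chi_1(\lambda)+k\chi_2(\lambda)$, with $\chi_j$ real-analytic and $\chi_1(0)=0$. Set
$$\Phi_0=\mathcal G-\tfrac i2\log(\tau_0k)-\tfrac\pi4-i\chi_1+\tfrac1\pi k\chi_2\log(-\lambda/\ell).$$
By (3.2), $\Phi_0$ is real for $\lambda>0$ and purely imaginary for $\lambda<0$. The same holds for $g-g_+(1)$. The terms containing $\chi_j$ are $O(\sqrt\ell)$. Lemma 4 then bounds $\operatorname{Im}\eta_b$. ∎

## 4. Opening lenses

Let $D$ be the neighbourhood $|\lambda|<\varepsilon_0$ of $z=1$, with $\varepsilon_0$ small and fixed. In $D$ draw the rays
$$\lambda=a+\ell\xi e^{3\pi i/4},\qquad \lambda=b+\ell\xi e^{\pi i/4},\qquad \xi>0.$$
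From $\partial D$, continue them horizontally in the $z$-plane: the first to the imaginary axis, the second to $+\infty$. Reflect in both axes and orient from left to right. This produces an inner lens around $(-\alpha,\alpha)$ and outer lenses around $\pm(\beta,\infty)$.

The vector $\tilde m=me^{i(G-\theta)\sigma_3}$ tends to $\mathbf 1$. By (3.2), its jump factors as $v_{\rm low}v_{\rm up}$:
$$\begin{pmatrix}1&-r^*e^{-2iG}\\0&1\end{pmatrix}\begin{pmatrix}1&0\\re^{2iG}&1\end{pmatrix}\quad\text{on }(-\alpha,\alpha),$$
$$\begin{pmatrix}1&0\\p^*e^{2iG_-}&1\end{pmatrix}\begin{pmatrix}1&-pe^{-2iG_+}\\0&1\end{pmatrix}\quad\text{on }(\beta,\infty).$$

Define $S=\tilde mv_{\rm up}^{-1}$ in the upper lenses and $S=\tilde mv_{\rm low}$ in the lower lenses. In a small fixed disc around $i\kappa_j$, remove the pole by setting
$$S=\tilde m\begin{pmatrix}1&0\\-c_je^{2iG(z)}/(z-i\kappa_j)&1\end{pmatrix}.$$
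Extend these definitions by $S(-z)=S(z)\sigma_1$, and put $S=\tilde m$ elsewhere. Formula (2.1) holds with $S$ in place of $m$.

Let $v$ be the jump of $S$. In $D$ write
$$v=e^{-i\Theta\sigma_3/2}\,\hat v\,e^{i\Theta\sigma_3/2},\qquad \hat r=r/r(1),\qquad \hat p=r(1)p .$$
On the rays, $\hat v$ is $v_{\rm up}$ or $v_{\rm low}$ with $(r,p,G)$ replaced by $(\hat r,\hat p,\mathcal G)$. On the gap,
$$\hat v=\begin{pmatrix}\tau e^{-2\operatorname{Im}G_+}&-\overline{\hat r}\\ \hat r&e^{2\operatorname{Im}G_+}\end{pmatrix}.$$
For $|\lambda|\lesssim\rho$, Section 2 gives
$$\hat r=1+O(\sqrt\rho),\qquad \hat p\,\tau=1+O(\sqrt\rho). \tag{4.1}$$

**Lemma 6.** For $\lambda_*\in\{a,b\}$ put $e_{\lambda_*}=\exp\big(-cN|(\lambda-\lambda_*)/\ell|^{3/2}\big)$.

1. Outside $\pm D$, $v-I=O(e^{-ct(1+|z|^2)})$.
2. On the rays from $\lambda_*$ in $D$, $v-I=O(e_{\lambda_*})$.
3. On the gap, $\hat v_{11}=O(e_b)$ in case (L), and $\hat v_{11}=0$ otherwise.
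4. On the gap, $\hat v_{22}=O(1)$. For fixed $\varepsilon>0$ and $\lambda\ge a+\varepsilon\ell$, $\hat v_{22}=O(\sqrt\rho+e^{-cN})$.

*Proof.* By symmetry it suffices to consider the first quadrant.

(1) For $z=z_1+iz_2$,
$$\operatorname{Im}\theta=4tz_2\big(3(1+\lambda_0-z_1^2)+z_2^2\big).$$
This is at least $ct$ on the inner horizontal segment and on the circles around the $i\kappa_j$. It is at most $-ct|z|^2$ on the outer horizontal line. By (3.3) and Lemma 4, $\operatorname{Im}(G-\theta)=O(N+\log(2+|z|))$ there. Since $N\lesssim t\rho^2$, the claim follows.

(2) We have
$$\frac{dg}{d\lambda}=-\frac{6t}z(\lambda-d)\sqrt{\frac{\lambda-a}{\lambda-b}}. \tag{4.2}$$
On the inner ray, $\arg(dg/d\xi)$ lies in $[3\pi/8,3\pi/4]$ up to $O(\varepsilon_0)$. On the outer ray, if $d\le b$, $\arg(-dg/d\xi)$ lies in $[\pi/8,\pi/2]$ up to $O(\varepsilon_0)$. In both cases $|dg/d\xi|\gtrsim N\sqrt\xi$. Hence
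$$\operatorname{Im}g\ge cN\xi^{3/2}\ \text{ (inner ray)},\qquad \operatorname{Im}g+L/2\le C-cN\xi^{3/2}\ \text{ (outer ray)}.$$
The situation $d>b$ occurs only in (C). There the term containing $d$ contributes $O(n\sqrt{\xi(1+\xi)})$, so the second inequality persists.

Now apply Lemma 4. On the outer ray $|p|\lesssim|\lambda|^{-1/2}$, $|\lambda|\asymp|\lambda-b|+b$, and $e^{-L}=\sqrt\rho$. Thus $|p|e^{2h-L}\lesssim(1+\xi)^C$. On the inner ray $|r|e^{-2h}\lesssim(1+\xi)^C$. The powers of $1+\xi$ are absorbed by the exponential.

(3) If $b=0$, then $\tau=0$ on the gap. In case (L), $\tau\lesssim\sqrt b$ there, so $\tau e^{L-2h}=O(1)$. Also (4.2) gives $\operatorname{Im}g_++L/2\gtrsim N((b-\lambda)/\ell)^{3/2}$.

(4) On the gap $h\le C$. The function $\operatorname{Im}g_+$ decreases from $0$ until $\min(d,b)$, is nondecreasing afterwards, and ends at $-L/2$. So it is at most $\max(-cN,-L/2)$ for $\lambda\ge a+\varepsilon\ell$. ∎

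## 5. The parametrix

Put
$$J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad U=\frac1{\sqrt2}\begin{pmatrix}1&i\\i&1\end{pmatrix},\qquad \gamma=\Big(\frac{\lambda-a}{\lambda-b}\Big)^{1/4}.$$
The map $B\mapsto UBU^{-1}$ sends $(\sigma_1,\sigma_2,\sigma_3)$ to $(\sigma_1,-\sigma_3,\sigma_2)$. The matrix
$$P^\infty=\gamma^{\sigma_2}=U^{-1}\gamma^{-\sigma_3}U$$
has jump $J$ on the gap. As $\lambda\to\infty$ it equals $I+\ell\sigma_2/(4\lambda)+O(\lambda^{-2})$.

Let $D_a=\{|\lambda-a|<\varepsilon\ell\}$ and $D_b=\{|\lambda-b|<\varepsilon R\}$, with $\varepsilon$ small and fixed. We set $\hat P=P^\infty$ in $D\setminus(D_a\cup D_b)$ and now define $\hat P$ in the two discs.

### 5.1 The point $a$

Let $\mathsf A(\zeta)$ be the standard Airy parametrix [14]. With all rays oriented left to right, its jumps are $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ on $\mathbb R_+$, $J^{-1}$ on $\mathbb R_-$, and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ on two rays in the left half-plane. It is locally bounded, has determinant one, and satisfies
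$$\mathsf A=\zeta^{-\sigma_3/4}U\big(I+O(\zeta^{-3/2})\big)e^{-\frac23\zeta^{3/2}\sigma_3}.$$
Here and below, model contours are deformed to the images of our rays.

Define $\zeta$ by $\frac23\zeta^{3/2}=i(g-g(\alpha))$ in the upper half-disc. By (4.2), $\zeta$ is conformal in $D_a$, positive on the gap, and $|\zeta|\asymp N^{2/3}|\lambda-a|/\ell$. Put
$$\mathcal E=P^\infty e^{-i\eta_a\sigma_3}U^{-1}\zeta^{\sigma_3/4}=U^{-1}\Big(\frac{\zeta^{1/4}}\gamma\Big)^{\sigma_3}\begin{pmatrix}\cos\eta_a&-\zeta^{-1/2}\sin\eta_a\\ \zeta^{1/2}\sin\eta_a&\cos\eta_a\end{pmatrix}. \tag{5.1}$$
By Lemma 5, $\mathcal E$ extends analytically to $D_a$. Define
$$\hat P=\begin{cases}\mathcal E\,\mathsf A(\zeta)\,e^{i\mathcal G\sigma_3},&\operatorname{Im}\lambda>0,\\ \mathcal E\,\mathsf A(\zeta)\,J^{-1}e^{i\mathcal G\sigma_3},&\operatorname{Im}\lambda<0.\end{cases}$$
Its jumps are exactly those of $\hat v$ with $\hat r$ replaced by $1$ and $\tau$ by $0$. On $\partial D_a$,
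$$(P^\infty)^{-1}\hat P=I+O(1/N).$$

### 5.2 The point $b$ in case (L)

By (4.1) and Lemmas 5 and 6, the jumps in $D_b$ are, up to $O(\sqrt\rho+e^{-cN})$,
$$\begin{pmatrix}1&-e^{-2i\Phi}\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\e^{2i\Phi^*}&1\end{pmatrix},\qquad\begin{pmatrix}e^{-2\operatorname{Im}\Phi_+}&-1\\1&0\end{pmatrix}$$
on the upper ray, the lower ray and the gap, respectively.

Apply $\lambda\mapsto a+b-\lambda$, reorient the contours, and conjugate by $\sigma_3$. This fixes $P^\infty$ and turns these jumps into those of §5.1. Because $d=b$, the function $g-g_+(\beta)$ vanishes to order $3/2$ at $b$.

So the construction of §5.1 applies, with $\eta_b$ in place of $\eta_a$ and $|\zeta|\asymp N^{2/3}|\lambda-b|/\ell$. It gives $(P^\infty)^{-1}\hat P=I+O(1/N_R)$ on $\partial D_b$.

### 5.3 The point $0$ in case (R)

In both (R) and (C), regard $\Phi_0$ as an odd analytic function of the principal root $\sqrt\lambda$. Up to $O(\sqrt\rho+e^{-cN})$, the jumps in $D_b$ on the upper ray, the lower ray and the gap are
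$$V_1=\begin{pmatrix}1&ie^{-2i\Phi_0}\\0&1\end{pmatrix},\qquad V_2=\begin{pmatrix}1&0\\ie^{2i\Phi_0}&1\end{pmatrix},\qquad J. \tag{5.2}$$

In case (R) put $\hat P=P^\infty Z$, where
$$Z=\begin{cases}I,&|\arg\lambda|<\pi/4,\\ V_1,&\pi/4<\arg\lambda<\pi,\\ V_2^{-1},&-\pi<\arg\lambda<-\pi/4.\end{cases}$$
On the gap $\Phi_{0,-}=-\Phi_{0,+}$, so $V_{2,-}JV_{1,+}=J$. Thus $\hat P$ has exactly the jumps (5.2).

By (4.2), in the upper half of $D_b$,
$$g-g_+(1)=-12t|d|\sqrt{\ell\lambda}\,(1+O(\varepsilon)).$$
Hence $Z$ is bounded in $D_b$, and $Z=I+O(e^{-cN_R})$ on $\partial D_b$.

### 5.4 The point $0$ in case (C)

We use the Painlevé XXXIV parametrix in its square-root variable, where it is the Hastings–McLeod problem. The following facts are standard; see [15, 16], up to conjugation by a constant matrix.

Let $\phi=\frac43\zeta^3+s\zeta$. For $s$ in a complex neighbourhood of any compact real interval, there is a unique bounded $Z(\zeta;s)$, analytic in $s$, with jumps
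$$\begin{pmatrix}1&ie^{2i\phi}\\0&1\end{pmatrix}\ \text{on }\arg\zeta=\tfrac\pi8,\tfrac{7\pi}8,\qquad \begin{pmatrix}1&0\\ie^{-2i\phi}&1\end{pmatrix}\ \text{on }\arg\zeta=-\tfrac\pi8,-\tfrac{7\pi}8$$
(oriented left to right), and with
$$Z=I+Z_1\zeta^{-1}+Z_2\zeta^{-2}+O(\zeta^{-3}).$$
The bounds are locally uniform in $s$, and
$$Z_1=-\tfrac12Q\sigma_1+\tfrac i2H\sigma_3. \tag{5.3}$$

Uniqueness gives $Z(-\zeta)=JZ(\zeta)J^{-1}$, so $Z_2$ is a combination of $I$ and $\sigma_2$. The Lax equation in $s$ gives $Z_1'+i[Z_2,\sigma_3]=-Q\sigma_2Z_1$. Together with $\det Z=1$, this yields
$$Z_2=\tfrac18(Q^2-H^2)I-\tfrac14(Q'+QH)\sigma_2. \tag{5.4}$$

Put $\xi=\lambda/\ell$. As in [9, 16], we split the square-root term off the phase:
$$-\Phi_0=B_0\sqrt\xi+\tfrac43\zeta^3,\qquad \zeta=n_1\sqrt\xi\,(1+O(\xi)).$$
By (4.2), Lemma 5 and (3.1), $\zeta/\sqrt\xi$ is analytic and nonzero in $D_b$, and
$$B_0=-12Nd/\ell+O(1)=ns+O(1),\qquad n_1^3=3N(1+O(n^{-2})).$$
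So $\tilde s(\xi)=B_0\sqrt\xi/\zeta$ is analytic and equals $s_1+O(\xi)$. The numbers $s_1,n_1$ are real, and
$$s_1=s+O(1/n),\qquad n_1=n(1+O(n^{-2})). \tag{5.5}$$

For small $\varepsilon$ we may therefore set $\hat P=P^\infty Z(\zeta;\tilde s(\xi))$. It has the jumps (5.2); the jump on the gap follows from the symmetry of $Z$. The factor $Z$ is bounded in $D_b$ and equals $I+O(1/n)$ on $\partial D_b$.

### 5.5 Assembly

Define $P=e^{-i\Theta\sigma_3/2}\hat Pe^{i\Theta\sigma_3/2}$ in $D$. Put $P(z)=\sigma_1P(-z)\sigma_1$ in $-D$, and $P=I$ elsewhere. Then $\det P=1$.

Let $r_a=\ell N^{-2/3}$. Let $r_b=r_a$ in case (L) and $r_b=0$ otherwise. In $D$ we have
$$\hat P=U^{-1}\omega^{\sigma_3}B,\qquad \omega=\Big(\frac{|\lambda-b|+r_b}{|\lambda-a|+r_a}\Big)^{1/4},\qquad |B|+|B^{-1}|\le C. \tag{5.6}$$

This is immediate outside the Airy discs. In $D_a$ it follows from (5.1), because $(1+|\zeta|)^{\sigma_3/4}\mathsf Ae^{\frac23\zeta^{3/2}\sigma_3}$ is bounded and $|\eta_a|\lesssim\min(1,|\zeta|^{1/2})$ by (3.4). The same argument works in $D_b$ in case (L), since $R\gtrsim r_b$.

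In particular, in $D$,
$$|P^{\pm1}|^2\lesssim1+(\ell/|\lambda-a|)^{1/2}+(\ell/|\lambda-b|)^{1/2}. \tag{5.7}$$

## 6. Proof of Theorem 1

Let $\Sigma$ be the union of the jump contours of $S$ and $P$, with circles oriented clockwise. Let $v_P=P_-^{-1}P_+$ and $\Delta=vv_P^{-1}-I$.

On $\pm\partial D$ we have $\Delta=O(\ell)$. Call the rest of the contour $\Sigma'$. Sections 4 and 5 give the following bounds, together with their mirror images.

| Part of $\Sigma'$ | Bound for $\Delta$ |
|---|---|
| outside $\pm D$ | $e^{-ct(1+\lvert z\rvert^2)}$ |
| $\partial D_a$ | $1/N$ |
| $\partial D_b$ | $1/N_R$ in (L), (R); $1/n$ in (C) |
| inside $D_a\cup D_b$ | $\sqrt\rho+e^{-cN}$ |
| rest of the gap | $\sqrt\rho+e^{-cN}+e_b$ |
| rest of the rays from $a$, $b$ | $e_a$, $e_b$ |

So $\|\Delta\|_\infty$ is as small as we like if we take first $M$ large and then $\rho$ small. Integrating against (5.7) gives
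$$\int_{\Sigma'}(1+|z|^2)|P_-|^2|\Delta|\,|dz|\lesssim\ell E. \tag{6.1}$$
Indeed, in (L) and (R) the circle $\partial D_b$ contributes $\sqrt{\ell R}/N_R=\ell^2/(NR)$. The terms with $e_b$ obey the same bound, because $e^{-x}\le1/x$. In (C) the circle contributes $\ell/n$. Everything else contributes $O(\ell\sqrt\rho+\ell/N)$.

The usual error jump $P_-\Delta P_-^{-1}$ need not be uniformly small. The next lemma removes this difficulty; for a related comparison of resolvents see [5]. Let $\mathcal C$ be the Cauchy transform on $\Sigma$.

**Lemma 7.** The operator $Kf=\mathcal C_-(fP_-^{-1})P_-$ on row vectors is bounded on $L^2(\Sigma)$, uniformly in $x,t$.

*Proof.* We use the weighted bound for the Cauchy operator [17, 18]. On an Ahlfors–David regular contour, $\mathcal C_-$ is bounded on $L^2$ with any Muckenhoupt $A_2$ weight. Its norm is controlled by the regularity constant and the $A_2$ constant.

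The contour $\Sigma$ consists of a fixed number of straight or circular arcs in the coordinate $z$ or $\lambda$. It is connected apart from fixed circles. So it is uniformly regular.

Each function $(|z-z_*|+r_*)^{-1/2}$, with $r_*\ge0$, is an $A_1$ weight with a uniform constant. A quotient of two $A_1$ weights is an $A_2$ weight. Therefore $\omega^{\pm2}$, extended by $1$ outside $D$, are uniformly $A_2$.

Split $\Sigma$ into its parts in $D$, in $-D$, and outside both. The blocks of $K$ between $D$ and $-D$ have bounded Hilbert–Schmidt norm by (5.7). In every other block, the constant left factor of $P$ given by (5.6) cancels. Up to bounded multipliers, what remains is $\omega^{\pm1}\mathcal C_-\omega^{\mp1}$ or its mirror image. These operators are uniformly bounded. ∎

The ratio $\mathcal R=SP^{-1}$ tends to $\mathbf 1$ at infinity. It is locally bounded, except possibly at $z=\pm1$ when $b=0$. There $S$ and $P^{-1}$ are $O(|\lambda|^{-1/4})$, by Lemmas 4 and 6 and (5.7).

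Hence $f=S_-\Delta$ lies in $L^2(\Sigma)$, and Cauchy's formula gives $\mathcal R=\mathbf 1+\mathcal C(fP_-^{-1})$. It follows that
$$f=f_0+(Kf)\Delta,\qquad f_0=\mathbf 1P_-\Delta. \tag{6.2}$$
By Lemma 7 and the smallness of $\|\Delta\|_\infty$, we get $\|f\|_2\lesssim\|f_0\|_2$. Put
$$\Lambda=\big\|(1+|z|)\,|P_-|\,|\Delta|\big\|_2 .$$
By (6.1), $\Lambda^2\lesssim\ell^2+\ell E\lesssim\ell E$. The Cauchy–Schwarz inequality now gives
$$\big\|(1+|z|)(f-f_0)P_-^{-1}\big\|_1\lesssim\Lambda^2,\qquad \|fP_-^{-1}\|_1\lesssim\ell. \tag{6.3}$$

By the symmetry $\mathcal R(-z)=\mathcal R(z)\sigma_1$, as $z\to i\infty$,
$$\mathcal R=\mathbf 1+\frac{(a_1,-a_1)}z+\frac{(a_2,a_2)}{z^2}+o(z^{-2}).$$
So (2.1) gives $q+1=4a_2-2a_1^2$, and $a_1=O(\ell)$ by (6.3). The two halves of $\Sigma$ contribute equally to $a_2$. With
$$\mathcal I[F]=-\frac1{2\pi i}\int_{\Sigma\cap\{\operatorname{Re}z>0\}}F\,d\lambda,$$
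we obtain
$$q+1=2\,\mathcal I[fP_-^{-1}]\,\mathbf 1^T+O(\ell^2). \tag{6.4}$$

By (6.1) and (6.3), at a cost $O(\ell E)$ we may replace $f$ by $f_0$ and integrate only over $\partial D$. There $P_-\Delta P_-^{-1}=P_--I$. The expansion of $P^\infty$ then gives
$$q+1=2\,\mathbf 1e^{-i\Theta\sigma_3/2}\,\frac{\ell\sigma_2}4\,e^{i\Theta\sigma_3/2}\mathbf 1^T+O(\ell E)=-\ell\sin\Theta+O(\ell E).$$
Replacing $\Theta$ by $\Theta-2y$ proves Theorem 1. ∎

## 7. Proofs of Theorem 2 and Corollary 3

### Reduction to a residue

In case (C) we have $\|\Delta\|_\infty\lesssim1/n$ and $\Lambda^2\lesssim\ell/n^2$. Iterating (6.2) once, we may replace $f$ in (6.4) by $f_0+(Kf_0)\Delta$. The error is $O(\|\Delta\|_\infty\Lambda^2)=O(\ell n^{-3})$.

In the linear term, all contours other than $\partial D$ and $\partial D_b$ contribute $O(\ell n^{-3})$.

Off $\pm\partial D_b$, the norm defining $\Lambda$ is $O(\sqrt\ell\,n^{-3})$. So only these two circles matter in the quadratic term. Their mutual interaction is $O(\ell^2)$. So is the effect of replacing the Cauchy kernel in $z$ by the one in $\lambda$, because
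$$\frac{dz'}{z'-z}=\frac{d\lambda'}{\lambda'-\lambda}-\frac{dz'}{z'+z}.$$

On $\partial D_b$, after removing the conjugation by $e^{i\Theta\sigma_3/2}$, the matrix $P_-\Delta P_-^{-1}$ equals
$$P^\infty(Z-I)(P^\infty)^{-1}=U^{-1}(T_1+T_2)U+O(n^{-3}),$$
where $T_j=\gamma^{-\sigma_3}UZ_jU^{-1}\gamma^{\sigma_3}\zeta^{-j}$.

Since $\gamma^2=\sqrt{(1+\xi)/\xi}$, both $T_j$ are meromorphic in $\xi$. By (5.3) and (5.4), with $Q,H,\psi$ evaluated at $s_1$,
$$T_1=\frac1{2n_1}\begin{pmatrix}0&H-Q+O(\xi)\\-\psi/\xi+O(1)&0\end{pmatrix},$$
$$\operatorname*{Res}_{\xi=0}T_2=\frac{(Q^2-H^2)I+2(Q'+QH)\sigma_3}{8n_1^2}.$$

On a clockwise circle, $\mathcal C_-T_1=-T_1^{\rm reg}$, where $T_1^{\rm reg}$ is the regular part of $T_1$. Therefore
$$q+1=2\ell\,\mathbf 1e^{-i\Theta\sigma_3/2}\,\mathcal M\,e^{i\Theta\sigma_3/2}\mathbf 1^T+O(\ell n^{-3}),$$
where
$$U\mathcal MU^{-1}=-\tfrac14\sigma_3+\operatorname*{Res}_{\xi=0}\big(T_1+T_2-T_1^{\rm reg}T_1\big).$$

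### Evaluation

We have
$$\operatorname*{Res}_{\xi=0}\big(-T_1^{\rm reg}T_1\big)=\frac{H^2-Q^2}{4n_1^2}\begin{pmatrix}1&0\\0&0\end{pmatrix}.$$
Since $\psi'=Q'-Q^2$, the terms of order $n_1^{-2}$ sum to
$$\frac{H^2-Q^2+2Q'+2QH}{8n_1^2}\,\sigma_3=\frac{\psi^2+2\psi'}{8n_1^2}\,\sigma_3 .$$
Undoing the conjugation by $U$,
$$\mathcal M=\frac14\Big(1-\frac{\psi^2+2\psi'}{2n_1^2}\Big)\sigma_2-\frac{\psi}{4n_1}(\sigma_1-i\sigma_3).$$
This matrix is traceless, $\mathcal M_{12}=\overline{\mathcal M_{21}}$, and
$$\mathcal M_{21}=\frac i4\Big(1-\frac{\psi'}{n_1^2}\Big)e^{i\psi/n_1}+O(n^{-3}).$$
Consequently
$$q+1=-\ell\Big(1-\frac{\psi'(s_1)}{n_1^2}\Big)\sin\Big(\Theta+\frac{\psi(s_1)}{n_1}\Big)+O(\ell n^{-3}).$$

By (3.1) and (5.5), the amplitude is $\ell_0\big(1+u(s)n^{-2}+O(n^{-3})\big)$. Likewise $\varphi:=\psi(s_1)/n_1=\psi(s)/n+O(n^{-2})$.

The numbers $s_1,n_1$ depend on the initial data only through $\tau$. They are therefore unchanged by the shift $y$ of Section 2. This proves Theorem 2. ∎

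### Proof of Corollary 3

If $X=O(X_t)$, then $\rho\asymp\sqrt{\log t/t}$, so $L=\frac14\log t+O(\log\log t)$. Put $\epsilon_t=\log\log t/\log t$. Then
$$\ell_0=A_t(1+O(\epsilon_t)),\qquad n=n_t(1+O(\epsilon_t)),\qquad Y=\frac X{X_t}(1+O(\epsilon_t)).$$
The first assertion follows from Theorem 1 and (1.3).

For the second, $s=\xi+O(n_t^2\epsilon_t)=\xi+o(1)$. Choose $M$ larger than the range of $|\xi|$ and apply Theorem 2. ∎
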